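\documentclass[10pt,reqno]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the deceleration of the relative fitness\\
in an individual-based model for the Lenski experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gonz\'alez Casanova, Kurt, Wakolbinger and Yuan proved that in their model of the
Lenski experiment the rescaled relative fitness converges to a square root
function. The core of their work is a theorem on the probability and the speed of
fixation of a beneficial mutation. We give a short, self-contained proof of both
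results in the full original parameter range. It uses two inequalities for a
single daily cycle, one for the generating function of the number of mutants and
one for the odds against the mutants. It needs neither a coupling of trajectories
with branching processes nor a fluid limit for the sweep.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the \emph{Lenski experiment} \cite{Lenski}, populations of E.~coli are
propagated in \emph{daily cycles}. A sample of cells grows about a hundredfold in
fresh medium, and a sample of the original size is then drawn to found the next
day's population. The fitness relative to the ancestor keeps increasing, but more
and more slowly, and the data are well described by a power law \cite{WRL}.

Gonz\'alez Casanova, Kurt, Wakolbinger and Yuan \cite{GKWY} showed that the design
of the experiment suffices to produce such a law. In their model each beneficial
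mutation adds the same amount $\varrho_N$ to the reproduction rate. A population
with a larger rate $r$ finishes its daily growth sooner, so that a new mutant has
less time to profit from its advantage. They proved that the fixation probability
of the mutant is asymptotically proportional to $\varrho_N/r$, bounded the time
until its fate is decided, and deduced that the relative fitness grows like a
square root.

In this paper we give a simpler proof of these results. The remainder of the
introduction describes the argument and its relation to earlier work. The model
and the theorems are stated in Section~\ref{sec:model} and proved in
Section~\ref{sec:proofs}. The Appendix contains a few elementary computations.
The only results we quote are the geometric law of the Yule process and Doob's
$L^2$ maximal inequality.

\subsection{Two inequalities for one daily cycle}

The proof in \cite{GKWY} follows a selective sweep through three stages. In the
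first, the number of mutants is coupled with two near-critical Galton--Watson
processes, through a cell-by-cell description of the sampling and large deviations
for maxima of partial sums. These processes are then studied conditionally on
survival and on extinction. The second stage is approximated by a differential
equation, and the third needs another coupling, now for the wild type.

We replace all this by two statements about one day. For the first, give every
cell a uniform mark and sample the $N$ cells with the smallest marks. By a Chernoff
bound the largest sampled mark is almost deterministic. Hence the generating
function of the number of sampled mutants lies, up to a tiny error, between powers
of two linear fractional maps (Lemma~\ref{lem:gf}). This holds for \emph{every}
initial number of mutants, so it can be iterated without any stopping.

The second statement is that the odds against the mutants contract in expectation
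as soon as the number of mutants exceeds a multiple of $1/\varrho_N$
(Lemma~\ref{lem:odds}). This follows from two binomial identities, and it remains
valid all the way to fixation.

\subsection{The square root law}

A mutation that arrives at rate level $r$ succeeds with probability about
$C(\gamma)\varrho_N/r$, for a constant $C(\gamma)$, and then raises $r^2$ by about
$2r\varrho_N$. The expected gain in $r^2$ per mutation is thus about
$2C(\gamma)\varrho_N^2$, whatever the value of $r$. So $r^2$ grows linearly, and a
maximal inequality takes the place of the convergence of generators used in
\cite{GKWY}.

\subsection{Related work}

The results of \cite{GKWY} are reviewed, with heuristic derivations, in
\cite{BGPW,BW}. The formula for the fixation probability is an instance of
Haldane's formula \cite{Haldane27}. Boenkost, Gonz\'alez Casanova, Pokalyuk and
Wakolbinger proved that formula for Cannings models with mixed multinomial
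sampling. For moderately strong selection \cite{BGPWstrong} they again use three
stages, treated by Galton--Watson couplings, moment estimates and duality. For
moderately weak selection \cite{BGPWweak} they use an ancestral selection graph.
We know of no proof of the theorems below other than the original one.

Several of our ingredients are borrowed. The comparison with independent sampling
at probabilities slightly above and below the dilution ratio is the idea of
\cite[Section~3.1]{GKWY}. Placing a sample of fixed size between two thresholds for
uniform marks is a standard device, see for example \cite{Meng}. Bounding fixation
probabilities with exponential sub- and supermartingales goes back to Moran
\cite{Moran}, see also \cite{CAMR}. The iteration of linear fractional maps is
classical \cite[Section~I.4]{AN}. The two binomial identities are familiar from
inverse sampling \cite{Haldane45} and from capture--recapture estimation
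\cite{Chapman}. Our contribution is to combine these tools so that the analysis of
the three stages becomes unnecessary.

\section{Models and main results}\label{sec:model}

\subsection{Mathematical model of the daily cycles}\label{sect:daily}

We recall the model of \cite{GKWY}. Fix $\gamma>1$. Each day $i\in\N_0$ begins with
$N$ \emph{founders}, with reproduction rates $R_{i,1},\dots,R_{i,N}$. The founders
start independent Yule processes with these rates, and offspring inherit the rate
of their parent. Growth stops at the time $\sigma$ at which the expected
population size $\sum_j e^{R_{i,j}\sigma}$ equals $\gamma N$. The founders of day
$i+1$ are a uniform sample of size $N$, drawn without replacement from the cells
present at that time.

A beneficial mutation increases the rate by $\varrho_N$, where
\begin{equation}\label{eq:rho}
\varrho_N\sim N^{-b}\quad\text{as }N\to\infty,\qquad\text{for some }b\in(0,1/2).
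\end{equation}
Suppose first that there are only \emph{mutants} with rate $r+\varrho_N$ and
\emph{wild-type} individuals with rate $r$, and that no further mutations occur.
The number $K_i$ of mutant founders on day $i$ is a Markov chain on
$\{0,\dots,N\}$ with absorbing states $0$ and $N$. We write $\P_k$ and $\E_k$ when
$K_0=k$, and put
\[
\tau:=\inf\{i\ge0:K_i\in\{0,N\}\},\qquad
\pi_N(r):=\P_1(\exists i:K_i=N),\qquad
C(\gamma):=\frac{\gamma\log\gamma}{\gamma-1}.
\]

\begin{theorem}[Probability and speed of fixation]\label{thm:fix}
Assume \eqref{eq:rho}, and let $I\subset(0,\infty)$ be compact. Then, as
$N\to\infty$,
\begin{equation}\label{eq:prob}
\pi_N(r)\sim\varrho_N\frac{C(\gamma)}{r}\qquad\text{uniformly in }r\in I.
\end{equation}
Moreover, there is $c>0$ such that for all large $N$ and all $r\in I$,
$k\in\{0,\dots,N\}$ and $t\ge0$,
\begin{equation}\label{eq:time}
\P_k(\tau>t)\le 2\exp\Big(-\frac{c\,\varrho_N t}{\log N}\Big).
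\end{equation}
\end{theorem}

For any $\delta>0$ we have $\varrho_N^{-2\delta}/\log N\to\infty$. Thus
\eqref{eq:time} implies the bound stated in \cite{GKWY}, namely
$\P_1(\tau>\varrho_N^{-1-3\delta})\le(7/8)^{\varrho_N^{-\delta}}$ for all large $N$.

\subsection{Adaptive evolution on a long time scale}

We now allow recurrent mutations, in the regime considered in \cite{GKWY}.

\begin{assumption}
All founders of day $0$ have rate $r_0>0$. On each day $i\ge1$, independently with
probability $\mu_N$, one uniformly chosen founder has its rate increased by
$\varrho_N$. Here \eqref{eq:rho} holds, and $\mu_N\sim N^{-a}$ for some $a>3b$.
\end{assumption}

The \emph{relative fitness} on day $i$ is
\[
F_i:=\frac1{r_0v_i}\log\Big(\frac1N\sum_{j=1}^Ne^{R_{i,j}v_i}\Big),
\]
where $v_i>0$ is an arbitrary duration of the competition with the ancestor. We
use only that $r_0F_i$ lies between $\min_jR_{i,j}$ and $\max_jR_{i,j}$.

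\begin{theorem}[Convergence of the relative fitness]\label{thm:fit}
Under Assumption A, for every $T>0$,
\[
\sup_{0\le t\le T}\bigg|F_{\lfloor(\varrho_N^2\mu_N)^{-1}t\rfloor}
-\sqrt{1+\frac{2C(\gamma)t}{r_0^2}}\,\bigg|\longrightarrow0
\quad\text{in probability as }N\to\infty.
\]
\end{theorem}

As the limit is deterministic, this is the same as locally uniform convergence in
distribution, the form used in \cite{GKWY}. The remarks at the end of
Section~\ref{sec:proofs} show that $a>2b$ is enough, and that the proof also covers
increments that depend on the current fitness.

\section{Proof of the main results}\label{sec:proofs}

\paragraph*{\bf Assumption and notation}
We write $\varrho=\varrho_N$ and $\mu=\mu_N$, and take $N$ large. All estimates
are uniform in $r\in I$ and $k\in\{0,\dots,N\}$. A quantity is \emph{negligible}
if it is $O(N^{-p})$ for every $p>0$. Put
\[
s:=\frac{\varrho\log\gamma}{r},\qquad\beta:=1-\frac1\gamma,
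\qquad\text{so that}\qquad\frac s\beta=\varrho\,\frac{C(\gamma)}r.
\]

A day with $k$ mutant founders has length $\sigma_k$, and each mutant family ends
it with a geometric size of mean $\lambda_k:=e^{(r+\varrho)\sigma_k}$. The stopping
rule reads
\[
\lambda_k\Big(\frac kN+\Big(1-\frac kN\Big)e^{-\varrho\sigma_k}\Big)=\gamma .
\]
Since $\frac{\log\gamma}{r+\varrho}\le\sigma_k\le\frac{\log\gamma}{r}=\sigma_0$,
we obtain
\begin{equation}\label{eq:lambda}
\varrho\sigma_k=s+O(s^2),\qquad
\lambda_k=\gamma\Big(1+\Big(1-\frac kN\Big)s+O(s^2)\Big),\qquad
\lambda_k\le\lambda_0 .
\end{equation}

\subsection{The generating function over one day}

Fix $\alpha\in(b,1/2)$, and let $\varepsilon:=N^{-\alpha}$ and
$p_\pm:=(1\pm\varepsilon)/\gamma$. For $u\in[0,1]$ define
\[
\phi_k^\pm(u):=\frac{m_k^\pm u}{1+\beta_k^\pm u}\in[0,1],\qquad
m_k^\pm:=\lambda_kp_\pm,\qquad\beta_k^\pm:=(\lambda_k-1)p_\pm .
\]
Because $\varepsilon=o(s)$, \eqref{eq:lambda} gives
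\begin{equation}\label{eq:coeff}
m_k^\pm=1+\Big(1-\frac kN\Big)s+o(s),\qquad\beta_k^\pm=\beta+o(1).
\end{equation}

\begin{lemma}\label{lem:gf}
There is a negligible $\eta=\eta_N$ such that for all $k$ and all $u\in[0,1]$,
with the convention $0^0=1$,
\[
\big(1-\phi_k^+(u)\big)^k-\eta\;\le\;\E_k\big[(1-u)^{K_1}\big]\;\le\;
\big(1-\phi_k^-(u)\big)^k+\eta .
\]
\end{lemma}

\begin{proof}
Give the cells at the end of the day independent uniform marks in $[0,1]$, and
sample the $N$ cells with the smallest marks. Let $S^\pm$ be the number of cells
with mark at most $p_\pm$, and $A^\pm$ the number of mutants among them. Then
\[
A^-\le K_1\le A^+\qquad\text{on the event }\{S^-\le N\le S^+\}.
\]
Each of $S^\pm$ has mean $\gamma Np_\pm=(1\pm\varepsilon)N$ and is a sum of $N$
independent contributions, one from each family. A contribution is at most the
size of its family, which is geometric with mean at most $2\gamma$. By
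Lemma~\ref{lem:geo}\,c), the event above fails with probability at most
$\eta:=2\exp(-c_1N^{1-2\alpha})$. Finally, the $k$ mutant families are independent,
so Lemma~\ref{lem:geo}\,a) with $w=p_\pm u$ gives
$\E_k[(1-u)^{A^\pm}]=(1-\phi_k^\pm(u))^k$.
\end{proof}

Iterating the left-hand inequality bounds the extinction probability from below.

\begin{lemma}\label{lem:ext}
There are $u_n\in(0,1]$ such that for all $k$ and all $n\ge1$,
\[
\P_k(K_n=0)\ge(1-u_n)^k-n\eta,\qquad
u_n\le(1+o(1))\,\frac{s+1/n}{\beta},
\]
where $o(1)$ refers to $N\to\infty$ and is uniform in $n$.
\end{lemma}

\begin{proof}
Put $u_0:=1$ and $u_{n+1}:=\phi_0^+(u_n)$. For $w\in[0,1]$ the expression
$\lambda w/(1+(\lambda-1)w)$ is nondecreasing in $\lambda\ge1$, so
$\phi_k^+\le\phi_0^+$. The first inequality is trivial for $n=0$. If it holds for
$n$ and all $k$, then the Markov property and Lemma~\ref{lem:gf} give
\[
\P_k(K_{n+1}=0)\ge\E_k\big[(1-u_n)^{K_1}\big]-n\eta\ge(1-u_{n+1})^k-(n+1)\eta .
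\]
With $m:=m_0^+>1$ we have $1/u_{n+1}=(1/u_n+\beta_0^+)/m$, and therefore
$1/u_n\ge\beta_0^+(1-m^{-n})/(m-1)$. Thus
\[
\beta_0^+u_n\le m-1+\frac{m-1}{m^n-1}\le m-1+\frac1n ,
\]
and the second inequality follows from \eqref{eq:coeff}.
\end{proof}

\subsection{The odds against the mutants}

Let $W(k):=(N-k)/(k+1)$ and $L:=1+8/s$.

\begin{lemma}\label{lem:odds}
If $L<k<N$, then $\E_k[W(K_1)]\le e^{-s/4}\,W(k)$.
\end{lemma}

\begin{proof}
Let $M$ and $Z$ be the numbers of mutant and wild-type cells at the end of the day.
They are independent, and $\E[Z]=(N-k)\lambda_ke^{-\varrho\sigma_k}$. By
Lemma~\ref{lem:hyp} and Lemma~\ref{lem:geo}\,b),
\[
\E_k[W(K_1)]\le\E\Big[\frac Z{M+1}\Big]\le\E[Z]\;\E\Big[\frac1{M-1}\Big]
=e^{-\varrho\sigma_k}\,\frac{k+1}{k-1}\,W(k).
\]
Here $\varrho\sigma_k\ge s/2$ by \eqref{eq:lambda}, and
$\frac{k+1}{k-1}\le1+\frac s4\le e^{s/4}$ because $k>L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fix}}

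\paragraph*{\bf Speed of fixation}
Let $n:=\lceil12s^{-1}\log N\rceil$, and let $E_i$ be the event that $L<K_j<N$ for
all $0\le j\le i$. Lemma~\ref{lem:odds} and induction give
$\E_k[W(K_i)\ind_{E_i}]\le e^{-si/4}N$. Since $W\ge1/N$ on $\{0,\dots,N-1\}$,
\[
\P_k(E_n)\le N^2e^{-sn/4}\le\frac1N .
\]
So with probability at least $1-1/N$ the chain visits $N$ or $[0,L]$ by day $n$.
Since $1/n\le s$, Lemma~\ref{lem:ext} shows that for every $\ell\le L$,
\[
\P_\ell(K_n=0)\ge(1-3s/\beta)^L-n\eta=e^{-24/\beta}+o(1).
\]
By the strong Markov property,
$\P_k(\tau\le2n)\ge\kappa:=\frac12e^{-24/\beta}$ for all $k$. Applying this to
consecutive blocks of $2n$ days, we get
\[
\P_k(\tau>t)\le(1-\kappa)^{\lfloor t/(2n)\rfloor}\le2e^{-\kappa t/(2n)} .
\]
As $n=O(\varrho^{-1}\log N)$, this is \eqref{eq:time}.

\paragraph*{\bf Probability of fixation}
We look at the chain on day $N$. By \eqref{eq:time}, $\P_1(\tau>N)$ is negligible,
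and $|\pi_N(r)-\P_1(K_N>0)|\le\P_1(\tau>N)$. It therefore suffices to show that
$\P_1(K_N>0)\sim s/\beta$. Lemma~\ref{lem:ext} gives the upper bound
\[
\P_1(K_N>0)\le u_N+N\eta\le(1+o(1))\,s/\beta .
\]
For the lower bound, fix $\delta\in(0,1)$ and let $u:=(1-\delta)s/\beta$. By
\eqref{eq:coeff},
\[
\frac{\phi_k^-(u)}u=1+\Big(\delta-\frac kN\Big)s+o(s).
\]
If $k\le\delta N/2$, then $\phi_k^-(u)\ge u$. If $k>\delta N/2$, then
$\phi_k^-(u)\ge u/2$, and so $(1-\phi_k^-(u))^k\le e^{-\delta Nu/4}$. In both cases
Lemma~\ref{lem:gf} yields
\[
\E_k\big[(1-u)^{K_1}\big]\le(1-u)^k+\eta',
\]
where $\eta':=\eta+e^{-\delta Nu/4}$ is negligible. Iterating $N$ times,
\[
\P_1(K_N=0)\le\E_1\big[(1-u)^{K_N}\big]\le1-u+N\eta' .
\]
Hence $\P_1(K_N>0)\ge(1-\delta-o(1))\,s/\beta$. Since $\delta$ is arbitrary,
\eqref{eq:prob} follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:fit}}

We first let the mutations compete with the resident type one at a time. Put
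$X_0:=r_0$. Given the first $n-1$ \emph{trials}, the $n$th trial is a copy of the
chain $(K_i)$ with $K_0=1$ and $r=X_{n-1}$, run until its absorption time
$\tau_n$. Set $X_n:=X_{n-1}+\varrho$ if it ends in fixation, and $X_n:=X_{n-1}$
otherwise.

Independently of the trials, let $d_1<d_2<\dots$ be the days on which mutations
occur. The gaps $d_{n+1}-d_n$ are geometric with parameter $\mu$. If
$\tau_j\le d_{j+1}-d_j$ for all $j<n$, then the $n$th mutation meets a homogeneous
population of rate $X_{n-1}$, and we let the population follow the $n$th trial
until the next mutation. This constructs the model of Assumption A up to the first
mutation that arrives during an unfinished trial. From then on the model is
continued with fresh randomness.

Fix $T>0$ and $R>0$ with $R^2>r_0^2+2C(\gamma)(T+1)$. Let
\[
n_*:=\lfloor(T+1)\varrho^{-2}\rfloor,\qquad
\nu:=n_*\wedge\inf\{n:X_n>R\}.
\]
We apply Theorem~\ref{thm:fix} with $I=[r_0,R]$.

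\paragraph*{\bf Linear growth of the squared rate}
Let $D_n:=X_n^2-X_{n-1}^2$, and let $\mathcal F_n$ be generated by the first $n$
trials. On the event $\{n\le\nu\}\in\mathcal F_{n-1}$, \eqref{eq:prob} gives,
uniformly,
\[
\E[D_n\mid\mathcal F_{n-1}]=(2X_{n-1}\varrho+\varrho^2)\,\pi_N(X_{n-1})
=2C(\gamma)\varrho^2(1+o(1)),\qquad
\E[D_n^2\mid\mathcal F_{n-1}]=O(\varrho^3).
\]
The martingale $\sum_{j\le n\wedge\nu}(D_j-\E[D_j\mid\mathcal F_{j-1}])$ thus has
second moment $O(n_*\varrho^3)=O(\varrho)$. By Doob's inequality,
\begin{equation}\label{eq:square}
\max_{n\le\nu}\big|X_n^2-r_0^2-2C(\gamma)\varrho^2n\big|\longrightarrow0
\quad\text{in probability.}
\end{equation}
By the choice of $R$ it follows that $\P(X_\nu>R)\to0$, and so $\P(\nu=n_*)\to1$.

\paragraph*{\bf No clonal interference}
We have $\P(d_{n+1}-d_n<t)\le\mu t$, and $\E_1[\tau]=O(\varrho^{-1}\log N)$ by
\eqref{eq:time}. Since $a>3b$,
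\begin{equation}\label{eq:interf}
\P(\exists n\le\nu:\tau_n>d_{n+1}-d_n)\le n_*\,\mu\sup_{r\in I}\E_1[\tau]
=O(\mu\varrho^{-3}\log N)\longrightarrow0 .
\end{equation}

\paragraph*{\bf From mutations to days}
Let $V(t)$ be the number of mutations up to day
$i(t):=\lfloor(\varrho^2\mu)^{-1}t\rfloor$. It is a sum of $i(t)$ independent
Bernoulli$(\mu)$ variables, and $\varrho^2V(T)$ has variance at most $\varrho^2T$.
By Doob's inequality again,
\begin{equation}\label{eq:count}
\sup_{t\le T}|\varrho^2V(t)-t|\longrightarrow0\quad\text{in probability.}
\end{equation}
So with probability tending to one, $V(T)\le n_*=\nu$ and the event in
\eqref{eq:interf} does not occur. In that case, for every $t\le T$, all founders of
day $i(t)$ have rates within $\varrho$ of $X_{V(t)}$, whence
$|r_0F_{i(t)}-X_{V(t)}|\le\varrho$. By \eqref{eq:square} and \eqref{eq:count},
$X_{V(t)}^2$ converges in probability to $r_0^2+2C(\gamma)t$, uniformly in
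$t\le T$. Taking square roots completes the proof. \hfill$\Box$

\begin{remark}[The condition $a>2b$ suffices]
The assumption $a>3b$ entered only in \eqref{eq:interf}. Let
$n_1:=\lceil(c\varrho)^{-1}\log^2N\rceil$, with $c$ as in \eqref{eq:time}. For
$1\le n\le n_1$, Lemma~\ref{lem:ext} gives
$\P_1(\tau>n)\le\P_1(K_n>0)=O(s+1/n)$, while \eqref{eq:time} gives
$\sum_{n>n_1}\P_1(\tau>n)=O((\varrho N)^{-1}\log N)$. Hence
$\E_1[\tau]=O(\log^2N)$, and the bound in \eqref{eq:interf} improves to
$O(\mu\varrho^{-2}\log^2N)$. Theorem~\ref{thm:fit} therefore holds for all $a>2b$.
It is conjectured in \cite{GKWY} that $a>b$ is enough. We do not treat the range
$b<a\le2b$.
\end{remark}

\begin{remark}[Epistasis]
Suppose, as in the corollary to the fitness theorem of \cite{GKWY}, that a mutation
at relative fitness $x$ adds $\psi(x)\varrho$ to the rate, with $\psi$ positive and
continuous. Let $g(x):=\int_1^xy\,\psi(y)^{-2}\,dy$, and assume $g(\infty)=\infty$.
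Multiplying all rates by a constant does not change the law of $(K_i)$, so
Theorem~\ref{thm:fix} applies with $r/\psi(x)$ in place of $r$. A trial at
$x=X_{n-1}/r_0$ thus succeeds with probability
$\sim C(\gamma)\psi(x)\varrho/(r_0x)$, and then raises $g(x)$ by
$\sim x\varrho/(r_0\psi(x))$, uniformly for bounded $x$. The mean gain is
$\sim C(\gamma)\varrho^2/r_0^2$. The proof above, with $g(X_n/r_0)$ in place of
$X_n^2$ and with $R$ such that $g(R/r_0)>C(\gamma)(T+1)/r_0^2$, gives the limit
$g^{-1}(C(\gamma)t/r_0^2)$. For $\psi(x)=x^{-q}$ with $q>-1$ this is the power law
$(1+2(1+q)C(\gamma)t/r_0^2)^{1/(2(1+q))}$.
\end{remark}

\appendix
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\section{Basics on Yule processes and sampling}

A Yule process with rate $r$, started from one individual, has at time $t$ a
geometric distribution on $\{1,2,\dots\}$ with mean $e^{rt}$, see
\cite[p.~109]{AN}. All geometric variables below take values in $\{1,2,\dots\}$.

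\begin{lemma}\label{lem:geo}
Let $G$ be geometric with mean $\lambda$.
\begin{itemize}
\item[a)] For $w\in[0,1]$,
$\displaystyle\E[(1-w)^G]=1-\frac{\lambda w}{1+(\lambda-1)w}$.
\item[b)] If $M$ is a sum of $k\ge2$ independent copies of $G$, then
$\displaystyle\E\Big[\frac1{M-1}\Big]=\frac1{(k-1)\lambda}$.
\item[c)] Let $S$ be a sum of $N$ independent nonnegative variables, each bounded
by a geometric variable with mean at most $2\gamma$. There is $c_1>0$, depending
only on $\gamma$, such that for $\varepsilon\in(0,1]$ each of
$\P(S-\E S\ge\varepsilon N)$ and $\P(S-\E S\le-\varepsilon N)$ is at most
$\exp(-c_1\varepsilon^2N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) is the sum of a geometric series. For b), put $q=1/\lambda$. Then
\[
\sum_{j\ge k}\frac1{j-1}\binom{j-1}{k-1}q^k(1-q)^{j-k}
=\frac q{k-1}\sum_{j\ge k}\binom{j-2}{k-2}q^{k-1}(1-q)^{j-k}=\frac q{k-1},
\]
because the last sum is the total mass of a negative binomial distribution. In c),
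each summand $\xi$ satisfies $\P(\xi>j)\le(1-\frac1{2\gamma})^j$ for $j\in\N_0$.
Taylor's formula therefore gives $\theta_0,c_2>0$, depending only on $\gamma$, such
that $\E[e^{\theta(\xi-\E\xi)}]\le e^{c_2\theta^2}$ for $|\theta|\le\theta_0$. We
may enlarge $c_2$ so that $1/(2c_2)\le\theta_0$. Markov's inequality with
$\theta=\pm\varepsilon/(2c_2)$ gives the claim with $c_1=1/(4c_2)$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Draw $N$ cells without replacement from $M$ mutant and $Z\ge1$ wild-type cells,
where $M+Z\ge N$ and $M,Z$ are fixed. The number $K$ of mutants drawn satisfies
\[
\E\Big[\frac{N-K}{K+1}\Big]\le\frac Z{M+1}.
\]
\end{lemma}

\begin{proof}
By Vandermonde's identity,
\[
\sum_{j=0}^{N-1}\frac{N-j}{j+1}\binom Mj\binom Z{N-j}
=\frac Z{M+1}\sum_{j=0}^{N-1}\binom{M+1}{j+1}\binom{Z-1}{N-j-1}
\le\frac Z{M+1}\binom{M+Z}N .
\]
Now divide by $\binom{M+Z}N$.
\end{proof}

\end{document}
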